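\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{tikz}

\title[On Honda's construction of twistor spaces]
{A short proof of Honda's construction of the twistor spaces of Joyce metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\ra}{\rightarrow}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cone}[1]{\langle #1\rangle}
\newcommand{\vsp}{\vspace{3mm}}
\newcommand{\step}[2]{\vsp\noindent$\bullet$ {\bf Step #1} (#2).}
\newcommand{\slice}[2]{\begin{tikzpicture}[scale=.8]
\node at (0,-2.1) {#1};
\clip (-1.6,-1.6) rectangle (1.6,1.6);
\draw #2; \draw[rotate=180] #2;
\end{tikzpicture}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\begin{abstract}
N.\,Honda obtained the twistor spaces of a family of Joyce metrics on $4\mathbf P^2$ from an intersection of three quadrics in $\mathbf P^6$ by six birational operations. We give a short proof of his theorem. The twistor space is covered by copies of $\mathbf C^3$ on which the torus acts linearly. A comparison of adjacent copies yields the anticanonical model, and reduces the theorem to the equality of two explicit fans.
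\end{abstract}

\maketitle

\section{Introduction}
D.\,Joyce \cite{J95} found self-dual metrics on $n\mathbf P^2$ that are invariant under a two-dimensional torus, and A.\,Fujiki \cite{F00} showed that the twistor space $Z$ of such a metric carries a pencil of toric surfaces whose base locus is a cycle $C$ of rational curves. For one of the three torus actions on $4\mathbf P^2$, called Type I, N.\,Honda \cite{H1} (see also \cite{H2}) constructed these twistor spaces explicitly. He proved that the anticanonical model of $Z$ is an intersection $X$ of three quadrics in $\mathbf P^6$, transformed $X$ in six steps into a 3-fold $\hat Z$, and showed that $\hat Z$ is isomorphic to the blow-up $\tilde Z$ of $Z$ along $C$. The purpose of this paper is to give a simpler proof of this theorem.

In \cite{H1} the equations of $X$ are derived from the Riemann--Roch formula, Hitchin's vanishing theorem, and a study of the anticanonical system on the smooth and the reducible members of the pencil. The fibers of $\hat Z$ and $\tilde Z$ over the parameter line are then compared, and the isomorphism of the total spaces is obtained from the reconstruction method of \cite[Section 8]{F00}, for which a twistor line has to be followed through the construction. Later Honda \cite{H3,H4} found a quicker way to projective models, valid for all Joyce metrics. It identifies the union of the 2-dimensional orbits in $Z$, but not the whole space.

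Our proof needs no vanishing theorem, no computation of linear systems on surfaces, and no reconstruction theorem. About Joyce metrics we assume only Proposition \ref{prop-F}, which is also assumed in \cite{H1}. In \S 2.2 we observe that every fixed point in $Z$ is attracting for some one-parameter subgroup, so that $Z$ is covered by copies of $\mathbf C^3$. Adjacent copies are related by a single formula (Proposition \ref{prop-h}). In \S 2.3 we read off the anticanonical model from this formula. In Section 3 the same formula shows that over a small disc in the parameter line, the 3-fold $\tilde Z$ itself is given by a fan. So is each of Honda's 3-folds, and his six steps become elementary changes of a short list of cones. The last list is the fan of $\tilde Z$, and this proves the main result (Theorem \ref{thm-main}).

Several of the ingredients are known. The local form of the action at the fixed points and the fiber space $\tilde Z$ go back to \cite{F00}. Extending a linear chart by a contracting action is a classical device (cf.\ \cite{BB}). Multiplying conjugate sections to obtain the equations is the method of \cite{H3,H4}, and the signs in the equations are fixed as in \cite{H1}. Fans over a curve were introduced in \cite[Chapter IV]{KKMS}; see also \cite{AHS}.

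\vsp\noindent
{\bf Notations and Conventions.}
We put $K=U(1)\times U(1)$ and $G=\mathbf C^*\times\mathbf C^*$. For $v=(a,b)\in\mathbf Z^2$ we write $s^v=(s^a,s^b)$, and $\chi^v$ is the character $(s,u)\mapsto s^au^b$ of $G$. A pair $h$ of non-zero meromorphic functions is regarded as a meromorphic map to $G$. Its order $\ord_Dh$ along a prime divisor $D$ lies in $\mathbf Z^2$, and $(h)=\sum(\ord_Dh)D$. The real structure of a twistor space $Z$ is denoted by $\sigma$. Recall that $\sigma$ has no fixed point, and that $(-1/2)K_Z$ has degree 2 on twistor lines. A node is an ordinary double point of a 3-fold. A $(p,q)$-curve is a smooth rational curve in the smooth part of a 3-fold, with normal bundle $\mathscr O(p)\oplus\mathscr O(q)$.

\section{Affine charts and the anticanonical model}
\subsection{Review of Fujiki's results}
Let $n\ge1$ and $k=n+2$. An effective $K$-action on $n\mathbf P^2$ has a cycle of $k$ invariant spheres $B_1,\dots,B_k$, each fixed by a circle in $K$. Primitive generators $v_1,\dots,v_k\in\mathbf Z^2$ of these circles can be chosen so that, with $v_{j+k}=-v_j$, the vectors $v_j$ $(j\in\mathbf Z/2k)$ generate in cyclic order the rays of a complete non-singular fan. A Joyce metric is determined by the action and by its {\em conformal invariant}. This consists of $k$ cyclically ordered points $\lambda_i\in\mathbf{RP}^1$, taken modulo $PGL(2,\mathbf R)$, where $\lambda_i$ is attached to the fixed point $B_{i-1}\cap B_i$. We normalize them to be real numbers $\lambda_1<\dots<\lambda_k$, and put $\lambda_{j+k}=\lambda_j$. The $K$-action lifts to the twistor space $Z$, where it commutes with $\sigma$ and extends to a holomorphic $G$-action.

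The following results are due to Fujiki \cite{F00}. Parts (i) and (ii) are summarized in \cite[Section 2]{H4}, and (iii) is \cite[Theorem 9.1]{F00}.

\begin{prop}\label{prop-F}
The system $|(-1/2)K_Z|$ contains a real pencil $\{S_\lambda\}_{\lambda\in\Lambda}$ of $G$-invariant surfaces with the following properties.

{\rm(i)} All but $k$ members are smooth toric surfaces with the above fan. In each of them the complement of the open orbit is the base locus $C=\bigcup_{j\in\mathbf Z/2k}C_j$ of the pencil. Here $C_j$ corresponds to $v_j$, and $\sigma(C_j)=C_{j+k}$.

{\rm(ii)} The other members are $D_i+D_{i+k}$ $(1\le i\le k)$, where $\sigma(D_j)=D_{j+k}$. Each $D_j$ is a smooth toric surface whose invariant curves are $C_j,\dots,C_{j+k-1}$ and the twistor line $L_j=L_{j+k}$ through the points $p_j:=C_{j-1}\cap C_j$ and $p_{j+k}$.

{\rm(iii)} For a suitable real coordinate $\lambda$ on $\Lambda=\mathbf P^1$ we have $D_i+D_{i+k}=S_{\lambda_i}$ for all $i$.
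\end{prop}

We regard $\lambda$ as a real $G$-invariant meromorphic function on $Z$, and put
$$
S=S_\infty,\qquad t_j=\lambda-\lambda_j,\qquad d_j=v_j-v_{j-1},\qquad
Z^\circ=Z\setminus\Big(S\cup\bigcup_jD_j\Big).
$$
Thus $(t_j)=D_j+D_{j+k}-S$, and $Z^\circ$ is the union of the open orbits of the members $S_\lambda$ with $\lambda\in\Lambda^\circ:=\mathbf C\setminus\{\lambda_1,\dots,\lambda_k\}$.

\subsection{Affine charts on the twistor spaces}

\begin{lemma}\label{lemma-chart}
Each $p_j$ has a $G$-invariant open neighborhood $U_j$ with a biholomorphic map $(x_j,y_j,z_j):U_j\ra\mathbf C^3$ such that

{\rm(i)} $x_j,y_j,z_j$ are defining functions of $D_j,D_{j+k},S$ respectively, and $x_jy_j=t_jz_j$;

{\rm(ii)} $s^{v_j}u^{v_{j-1}}\in G$ acts by $(x_j,y_j,z_j)\mapsto(sx_j,uy_j,suz_j)$.

\noindent
The sets $U_j$ cover $Z$, and each of them contains $Z^\circ$.
\end{lemma}

\begin{proof}
The line $L_j$ meets $S$ exactly at $p_j$ and $p_{j+k}$. Since $S\cdot L_j=2$, it does so transversally. Hence the tangent lines of $C_{j-1},C_j,L_j$ at $p_j$ are independent. Each of $D_j,D_{j+k},S$ contains a different pair of these curves, so the three surfaces cross normally at $p_j$. By averaging over $K$, choose local equations $x_j,y_j$ of $D_j,D_{j+k}$ that are $K$-eigenfunctions. Then $z_j:=x_jy_j/t_j$ is a local equation of $S$, and $(x_j,y_j,z_j)$ is a coordinate system at $p_j$. On the toric surface $S$ the functions $x_j$ and $y_j$ define $C_j$ and $C_{j-1}$. This determines their characters, so (ii) holds for the elements of $K$.

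Let $G$ act on $\mathbf C^3$ by (ii), and let $\phi:\Omega\ra Z$ be the inverse of the chart on a small polydisc. Being holomorphic and $K$-equivariant, $\phi$ intertwines the vector fields of the two $G$-actions. The element $\rho_s=s^{v_j+v_{j-1}}$ acts on $\mathbf C^3$ by $\operatorname{diag}(s,s,s^2)$. Therefore $\rho_s\Omega\subset\Omega$ and $\phi\rho_s=\rho_s\phi$ for $0<s\le1$. It follows that the open embeddings $\rho_s^{-1}\phi\rho_s:\rho_s^{-1}\Omega\ra Z$ extend one another as $s\ra0$. They define an open embedding $\mathbf C^3\ra Z$ which is equivariant for $K$, and hence for $G$. Let $U_j$ be its image. Every orbit in $\mathbf C^3$ meets $\Omega$, so (i) holds on all of $U_j$.

As $U_j$ is open and invariant, it contains every orbit whose closure contains $p_j$. By Proposition \ref{prop-F} every orbit closure contains some $p_j$, and the closure of an orbit in $Z^\circ$ contains all of them.
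\end{proof}

In $U_j$ the curves $C_{j-1}$ and $C_j$ are the $x_j$-axis and the $y_j$-axis. We define a meromorphic map from $U_j$ to $G$ by
\begin{equation}\label{hj}
h_j=x_j^{v_j}(y_j/t_j)^{v_{j-1}}=x_j^{d_j}z_j^{v_{j-1}}=t_j^{d_j}y_j^{-d_j}z_j^{v_j}.
\end{equation}
The first expression shows that $(h_j,\lambda):Z^\circ\ra G\times\Lambda^\circ$ is a $G$-equivariant isomorphism. Everything in the sequel follows from a comparison of these trivializations.

\begin{prop}\label{prop-h}
There are constants $c_j\in G$ such that
\begin{equation}\label{trans}
h_j=c_j\,t_j^{d_j}\,h_{j+1}\quad\text{on }Z^\circ.
\end{equation}
The map $h:=h_1$ is meromorphic on the whole of $Z$, and
\begin{equation}\label{div}
(h)=v_0S+d_1D_1+\dots+d_kD_k.
\end{equation}
\end{prop}

\begin{proof}
Let $W$ be the set of points $p\in Z$ such that, as $s\ra0$, $s^{v_j}p$ tends to a point of the orbit $C_j\setminus\{p_j,p_{j+1}\}$. This orbit lies in the invariant open sets $U_j$ and $U_{j+1}$, and hence so does $W$. By Lemma \ref{lemma-chart} (ii), $W=\{y_j\ne0\}=\{x_{j+1}\ne0\}$. Both $z_j$ and $z_{j+1}$ define $S$, so
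$$
t_j^{-d_j}h_jh_{j+1}^{-1}=y_j^{-d_j}\,x_{j+1}^{-d_{j+1}}\,(z_j/z_{j+1})^{v_j}
$$
is a holomorphic map from $W$ to $G$. It is $G$-invariant, and the closure of every orbit in $W$ contains $C_j$. Hence it is constant, which proves \eqref{trans}.

For $1\le j\le2k$ it follows that $h$ is a constant multiple of $t_1^{d_1}\cdots t_{j-1}^{d_{j-1}}x_j^{d_j}z_j^{v_{j-1}}$. So $h$ is meromorphic on every $U_j$. For $j\le k$ this expression has order $d_j$ along $D_j$ and order $0$ along $D_{j+k}$, and for $j=1$ it has order $v_0$ along $S$.
\end{proof}

\subsection{The anticanonical model for Type I}
From now on $n=4$ and the action is of Type I. This means that the isotropy circles are $\{s^lu^m=1\}$, where $(l,m)$ runs through $(1,0)$, $(1,1)$, $(0,1)$, $(-1,2)$, $(-2,3)$, $(-1,1)$. After an automorphism of $K$ their generators are the vectors $(-l,-l-m)$, which we number $v_{-1},\dots,v_4$. With $v_{j+6}=-v_j$ this gives
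$$
\begin{array}{c|cccccc}
j&1&2&3&4&5&6\\ \hline
v_j&(0,-1)&(1,-1)&(2,-1)&(1,0)&(1,1)&(1,2)\\
d_j&(1,1)&(1,0)&(1,0)&(-1,1)&(0,1)&(0,1)
\end{array}
$$
The numbering agrees with that of \cite{H1}, where $D_i$ and $D_{i+6}$ are called $S_i^+$ and $S_i^-$. Put
$$
f_1(\lambda)=-t_1t_2t_3t_4,\qquad f_2(\lambda)=t_1t_4t_5t_6,
$$
and choose real quadratic forms $Q_\nu$ with $Q_\nu(\lambda,\lambda^2,1)=f_\nu(\lambda)$. The next theorem contains Theorems 2.2 and 2.5 of \cite{H1}.

\begin{thm}\label{thm-model}
The system $|-K_Z|$ is 6-dimensional and has no base point outside $C$. In suitable coordinates its meromorphic map $\Phi$ is bimeromorphic onto the complete intersection $X\subset\mathbf P^6$ given by
\begin{equation}\label{X}
\zeta_1\zeta_2=Q_1(\zeta_5,\zeta_6,\zeta_7),\quad
\zeta_3\zeta_4=Q_2(\zeta_5,\zeta_6,\zeta_7),\quad
\zeta_5^2=\zeta_6\zeta_7,
\end{equation}
and $\sigma$ corresponds to $\zeta\mapsto(\ol\zeta_2:\ol\zeta_1:\ol\zeta_4:\ol\zeta_3:\ol\zeta_5:\ol\zeta_6:\ol\zeta_7)$.
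\end{thm}

\begin{proof}
Write $h=(h',h'')$ and put $\xi_1=t_4h'$, $\xi_3=h''$, $\xi_2=\ol{\xi_1\circ\sigma}$, $\xi_4=\ol{\xi_3\circ\sigma}$. Then $(\xi_1,\xi_3,\lambda)$ identifies $Z^\circ$ with $G\times\Lambda^\circ$, and \eqref{div} gives
\begin{equation}\label{divxi}
\begin{aligned}
(\xi_1)&=D_1+D_2+D_3+D_{10}-2S,\\
(\xi_3)&=D_1+D_4+D_5+D_6-2S.
\end{aligned}
\end{equation}
Comparing divisors, we obtain $\xi_1\xi_2=c\,t_1t_2t_3t_4$ and $\xi_3\xi_4=c'\,t_1t_4t_5t_6$ with real constants $c,c'\neq0$. The two right-hand sides cannot both be positive at a real $\lambda$, since the point of $Z^\circ$ at which $\xi_1,\xi_3$ are their square roots would be fixed by $\sigma$. Taking $\lambda$ in the intervals $(\lambda_3,\lambda_4)$, $(\lambda_4,\lambda_5)$, $(\lambda_5,\lambda_6)$ excludes the signs $(-,-)$, $(+,+)$, $(+,-)$ for $(c,c')$. So after rescaling $\xi_1$ and $\xi_3$ we have
\begin{equation}\label{xi}
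\xi_1\xi_2=f_1(\lambda),\qquad \xi_3\xi_4=f_2(\lambda).
\end{equation}

We identify $H^0(-K_Z)$ with the space of meromorphic functions whose divisor is at least $-2S$. It is the sum of its $K$-eigenspaces. Restriction to $Z^\circ$ shows that a meromorphic eigenfunction of weight $\mu=(a,b)$ has the form $\chi^\mu(h)\psi(\lambda)$, where $\psi$ is meromorphic on $\Lambda$. By \eqref{div} it belongs to $H^0(-K_Z)$ if and only if $\psi$ is holomorphic on $\Lambda^\circ$ and
$$
\ord_{\lambda_i}\psi\ge\max(0,-\mu\cdot d_i)\quad(1\le i\le6),\qquad
\ord_\infty\psi\ge-2-\mu\cdot v_0.
$$
Since $d_1+\dots+d_6=-2v_0$, these $\psi$ are the sections of a line bundle on $\Lambda$ of degree
$$
2-\frac12\sum_{i=1}^6|\mu\cdot d_i|=2-|a|-|b|-\max(|a|,|b|).
$$
This is $2$ for $\mu=0$, it is $0$ for $\mu=(\pm1,0),(0,\pm1)$, and it is negative otherwise. Hence $\xi_1,\xi_2,\xi_3,\xi_4,\lambda,\lambda^2,1$ form a basis of $H^0(-K_Z)$, which we take as $\zeta_1,\dots,\zeta_7$. The formula for $\sigma$ follows, and the members $2S_\lambda$ show that the base locus lies in $C$.

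By \eqref{xi}, $\Phi$ maps $Z^\circ$ isomorphically onto the open subset $\zeta_7Q_1Q_2\ne0$ of $X$. Its complement is the union of seven surfaces, given in linear subspaces $\mathbf P^4$ by equations $\zeta_1\zeta_2=\alpha\zeta_0^2$, $\zeta_3\zeta_4=\beta\zeta_0^2$. Every component of $X$ has dimension at least 3, so $X$ is an irreducible complete intersection and equals the image of $\Phi$.
\end{proof}

\section{The construction of the twistor spaces in terms of fans}

Put $\xi=(\xi_1,\xi_3)$. For a point $o\in\Lambda$, let $\Delta$ be a small disc around $o$ with the coordinate $t=\lambda-o$. For $o=\infty$ we put $t=1/\lambda$, and replace $\xi_\nu$ and $f_\nu$ by $t^2\xi_\nu$ and $t^4f_\nu$. A fan in the half-space $\{(a,b,r)\in\mathbf R^3\mid r\ge0\}$ defines a toric 3-fold $T\supset G\times\mathbf C^*$ with a morphism $T\ra\mathbf C$. Let $Y\ra\Lambda$ be a 3-fold with a given bimeromorphic map to $Z$ over $\Lambda$. We say that $Y$ {\em has this fan at $o$} if $(\xi,t)$ extends to an isomorphism $Y|_\Delta\ra T|_\Delta$. The ray of a boundary divisor $D$ is then generated by $\ord_D(\xi,t)$.

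We write $v_j$ also for $(v_j,0)$, and use the same symbol for a cone and for the corresponding subvariety. The list of cones $\cone{A,v_{j_1},v_{j_2}},\cone{A,v_{j_2},v_{j_3}},\dots$ is abbreviated to $A[j_1,j_2,j_3,\dots]$. Let $\epsilon_\nu\in\{0,1\}$ be the order of $f_\nu$ at $o$. For $o=\lambda_i$, by \eqref{xi}, the real structure acts on the order vectors by the {\em conjugation}
$$
\ol{(a,b,r)}=(\epsilon_1r-a,\ \epsilon_2r-b,\ r),\qquad\text{so that}\quad \ol v_j=v_{j+6}.
$$
At $\lambda_i$ we describe a fan by listing its maximal cones {\em up to conjugation}. We put $P=\ord_{D_i}(\xi,t)$, so that $\ol P=\ord_{D_{i+6}}(\xi,t)$. By \eqref{div}, $P-\ol P=(d_i,0)$, that is,
\begin{equation}\label{rel}
P+v_{i-1}=\ol P+v_i.
\end{equation}
The points of $\Lambda$ other than $\lambda_1,\dots,\lambda_6$ will be called {\em ordinary}. There we put $P=(0,0,1)$.

\begin{prop}\label{prop-fan}
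The blow-up $\tilde Z$ of $Z$ along $C$ has the fan $P[0,1,\dots,12]$ at an ordinary point. At $\lambda_i$ it has the fan
\begin{equation}\label{goal}
\cone{\ol P,P,v_{i-1},v_i},\qquad P[i,i+1,\dots,i+5].
\end{equation}
\end{prop}

\begin{proof}
On $U_j$ the ideal of $C$ is $(x_jy_j,z_j)$. So the inverse image of $U_j$ is $\tilde U_j=\{x_jy_j=t_jz_j\}\subset\mathbf C^3\times\Lambda$. Over $\Delta$ this is $\mathbf C^2\times\Delta$ if $o\ne\lambda_j$, and the node $x_jy_j=tz_j$ if $o=\lambda_j$. In both cases it is the part over $\Delta$ of an affine toric 3-fold with torus coordinates $(x_j,y_j,t)$. By \eqref{hj} and \eqref{trans},
$$
\xi=e(t)\,t^w\,x_j^{v_j}y_j^{v_{j-1}}
$$
for some $w\in\mathbf Z^2$ and some holomorphic map $e:\Delta\ra G$. Thus $(\xi,t)$ is the composition of the automorphism $p\mapsto e(t(p))\,p$ of $\tilde U_j|_\Delta$ with a unimodular monomial change of coordinates. It therefore identifies $\tilde U_j|_\Delta$ with the part over $\Delta$ of the toric variety of a cone $\tau_j$, which is generated by the order vectors of the boundary divisors.

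The two exceptional divisors in $\tilde U_j$ give $v_{j-1}$ and $v_j$. The other boundary divisors come from the components of $S_o$ through $p_j$. At an ordinary point this gives $P$, by \eqref{divxi}. At $\lambda_i$ it gives $P$ for $i\le j\le i+6$ and $\ol P$ for $i+6\le j\le i+12$. So the $\tau_j$ are the stated cones. They form a fan: at $\lambda_i$, by \eqref{rel}, their slices at $r=1$ arise from the fan of $S$ by pulling the quadrants $\pm\cone{v_i,-v_{i-1}}$ apart along a segment. The twelve isomorphisms agree on a dense open set, and so do their inverses. Hence they glue.
\end{proof}

We now go through Honda's construction and record the fan at each stage. We use the following standard facts on toric varieties \cite{CLS}.

\vsp\noindent
(a) A normal affine torus embedding whose coordinate ring is generated by given monomials corresponds to the cone on which these monomials have non-negative order.

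\noindent
(b) Blowing up a curve $\cone{A,B}$ in the smooth locus is the star subdivision at $A+B$.

\noindent
(c) If $\cone{A,B,A'}$ and $\cone{A,B,B'}$ are adjacent non-singular cones and $A'+B'=pA+qB$, then $\cone{A,B}$ is a $(-p,-q)$-curve. When $p=q=1$, deleting the wall $\cone{A,B}$ contracts the curve to a node, and replacing it by $\cone{A',B'}$ is the flop.

\vsp
The construction starts from the blow-up $X_1$ of $X$ along the four lines $X\cap\{\zeta_5=\zeta_6=\zeta_7=0\}$. This is the closure of the graph of $\lambda$, namely the subvariety
$$
\xi_1\xi_2=f_1(\lambda)\xi_0^2,\qquad\xi_3\xi_4=f_2(\lambda)\xi_0^2
$$
of the bundle $\mathbf P(\mathscr O(2)^{\oplus4}\oplus\mathscr O)\ra\Lambda$, with $\xi_0=1$ on $Z^\circ$. Over $\Delta$ we divide $\xi_2$ and $\xi_4$ by units, so that $f_\nu$ becomes $t^{\epsilon_\nu}$. The chart $\xi_0\ne0$ is smooth, except for one node when $\epsilon_1=\epsilon_2=1$. In the coordinates $w_\nu=\xi_\nu/\xi_1$, the chart $\xi_1\ne0$ is the hypersurface
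\begin{equation}\label{w}
w_3w_4=t^{\epsilon_2}w_0^2,
\end{equation}
which is singular exactly along the section $w_0=w_3=w_4=0$. The other three charts are similar. Hence $X_1$ is normal, and by (a) its cones are the regions where one of
$$
0,\quad a,\quad\epsilon_1r-a,\quad b,\quad\epsilon_2r-b
$$
is the smallest. In other words, the plane $r=1$ is cut along the sides of the (possibly degenerate) rectangle $[0,\epsilon_1]\times[0,\epsilon_2]$, and along four half-lines which leave its corners in the outward diagonal directions $v_2,v_5,v_8,v_{11}$.

For $i=1,2,3$ the map $(a,b,r)\mapsto(\epsilon_2r-b,a,r)$ carries the fans of $X_1$ and $\tilde Z$ at $\lambda_i$ to those at $\lambda_{i+3}$. It respects $P$ and the conjugation, and sends $v_j$ to $v_{j+3}$. All the steps below are compatible with this map, so we write the cones only for $i=1,2,3$. By \eqref{divxi} we then have $\ol P=(0,0,1)$, and
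$$
P=(1,1,1)\quad(i=1),\qquad P=(1,0,1)\quad(i=2,3).
$$
For $i=1$ the rectangle has two more corners $R=(1,0,1)$ and $\ol R=(0,1,1)$, and the node is the cone $N=\cone{\ol P,R,P,\ol R}$. Figure \ref{fig} illustrates this case.

\step{1}{Blowing up the four singular sections}
The blow-up of \eqref{w} along $w_0=w_3=w_4=0$ is covered by the chart $(w_3/w_0)(w_4/w_0)=t^{\epsilon_2}$ and two copies of $\mathbf C^2\times\Delta$. So it is smooth, and by (a) the cone of \eqref{w} is cut along $b=0$ and $b=\epsilon_2r$. The same holds in the other three charts. Thus in the plane $r=1$ we add the outward horizontal and vertical half-lines at each corner. The resulting 3-fold $X_2$ has the fan $P[1,2,4,5,7,8,10,11,13]$ at an ordinary point, and at $\lambda_i$ the fan
\begin{align*}
i=1:&\quad N,\ \ \cone{\ol P,R,v_1},\ \ R[1,2,4],\ \ \cone{R,P,v_4},\ \ P[4,5,7];\\
i=2,3:&\quad \cone{\ol P,P,v_1},\ \ P[1,2,4,5,7].
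\end{align*}
The exceptional divisors are $v_1,v_4,v_7,v_{10}$. They carry eight $G$-fixed sections of $X_2\ra\Lambda$. In cyclic order these are
\begin{equation}\label{m}
m_1=\cone{v_4,v_2},\quad m_2=\cone{v_2,v_1},\quad m_3=\cone{v_1,v_{11}},\quad m_4=\cone{v_{11},v_{10}}
\end{equation}
and their conjugates $\ol m_1,\dots,\ol m_4$.

\step{2}{Eight flops}
Over $\lambda_1,\lambda_3,\lambda_4,\lambda_6$ we flop the exceptional curve of Step 1 that meets $m_1,m_2,m_3,m_4$ respectively, and also its conjugate. For $i=1$ this curve is $\cone{R,v_4}$, and $P+v_2=R+v_4$. For $i=3$ it is $\cone{P,v_1}$, and $\ol P+v_2=P+v_1$. By (c) they are $(-1,-1)$-curves, and each is disjoint from its conjugate. We obtain $X_3$, whose fans at $\lambda_1$ and $\lambda_3$ are
\begin{align*}
i=1:&\quad N,\ \ \cone{\ol P,R,v_1},\ \ R[1,2],\ \ \cone{R,P,v_2},\ \ P[2,4,5,7];\\
i=3:&\quad \cone{\ol P,P,v_2},\ \ P[2,4,5,7,8].
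\end{align*}

\step{3}{Blowing up $m_1,m_3,\ol m_1,\ol m_3$}
Since $v_3=v_2+v_4$ and $v_6=v_5+v_7$, by (b) this fills in the missing indices in every list $P[\cdots]$, and changes nothing else. In particular the divisors $R$ and $\ol R$ do not meet the center; they are the `untouched components' of \cite{H1}. The result $X_4$ has the fan $P[0,1,\dots,12]$ at an ordinary point. The remaining steps take place inside the fibers over the $\lambda_i$.

\step{4}{Small resolutions of the two nodes}
Let $X_5\ra X_4$ be the small resolution that does not blow up the untouched components. It divides $N$ along the wall $\cone{\ol P,P}$ into $\cone{\ol P,R,P}$ and its conjugate.

\step{5}{Contracting the four untouched components}
The maximal cones containing $R$ are now
$$
\cone{\ol P,R,P},\quad\cone{\ol P,R,v_1},\quad\cone{R,v_1,v_2},\quad\cone{R,P,v_2}.
$$
As $R=P+v_1$, they form the star subdivision of the non-singular cones $\cone{\ol P,P,v_1}$ and $\cone{P,v_1,v_2}$. So $R$ is the exceptional divisor over the curve $\cone{P,v_1}$. This is a $(-1,-2)$-curve because $\ol P+v_2=P+2v_1$. Hence $R$ is the Hirzebruch surface $\mathbf F_1$, and it can be blown down along its ruling. Doing so for all four components, which are disjoint, we obtain a smooth 3-fold $X_6$ with the fans
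\begin{align*}
i=1,2:&\quad \cone{\ol P,P,v_1},\ \ P[1,2,\dots,7];\\
i=3:&\quad \cone{\ol P,P,v_2},\ \ P[2,3,\dots,8].
\end{align*}

\step{6}{Contracting twelve curves to nodes}
In each of these fans, $\cone{\ol P,P,v_{i-1},v_i}$ is the union of two maximal cones. The wall between them is
\begin{equation}\label{walls}
\cone{\ol P,v_1}\quad(i=1),\qquad\cone{P,v_1}\quad(i=2),\qquad\cone{P,v_2}\quad(i=3).
\end{equation}
By \eqref{rel} and (c) it is a $(-1,-1)$-curve, and it meets the double curve $\cone{\ol P,P}$ of the fiber. We contract this curve and its conjugate in each of the six reducible fibers, and call the result $\hat Z$. Deleting these walls from the fan of $X_6$ leaves exactly \eqref{goal}.

\begin{figure}
\centering
\slice{$X_2$}{(-.5,-.5)--(.5,-.5)--(.5,.5) (.5,-.5)--+(0,-2) (.5,-.5)--+(2,-2) (.5,-.5)--+(2,0) (.5,.5)--+(2,0) (.5,.5)--+(2,2) (.5,.5)--+(0,2)}\quad
\slice{$X_3$}{(-.5,-.5)--(.5,-.5)--(.5,.5) (.5,-.5)--+(0,-2) (.5,-.5)--+(2,-2) (.5,.5)--+(2,-2) (.5,.5)--+(2,0) (.5,.5)--+(2,2) (.5,.5)--+(0,2)}\quad
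\slice{$X_5$}{(-.5,-.5)--(.5,-.5)--(.5,.5)--(0,0) (.5,-.5)--+(0,-2) (.5,-.5)--+(2,-2) (.5,.5)--+(2,-2) (.5,.5)--+(2,-1) (.5,.5)--+(2,0) (.5,.5)--+(2,2) (.5,.5)--+(1,2) (.5,.5)--+(0,2)}\quad
\slice{$\hat Z$}{(0,0)--(.5,.5) (.5,.5)--+(0,-3) (.5,.5)--+(2,-2) (.5,.5)--+(2,-1) (.5,.5)--+(2,0) (.5,.5)--+(2,2) (.5,.5)--+(1,2)}
\caption{The fans at $\lambda_1$, sliced at $r=1$. The upper right corner of the square is $P$ and the lower right corner is $R$.}
\label{fig}
\end{figure}

\begin{rmk}
In \cite{H1} the labels $m_\nu$ and the curves of Step 6 are specified by pictures. We have not used these pictures, and have specified them by \eqref{m} and \eqref{walls}. Up to a symmetry of $X$, this is the only choice for which the six steps can give $\tilde Z$ with its $G$-orbits, as we now explain.

The surface $S$ has only four $(-1)$-curves, namely $C_3,C_6,C_9,C_{12}$. So Step 3 must blow up every second one of the eight sections. The two such quadruples are exchanged by the real automorphism $\zeta_1\leftrightarrow\zeta_2$ of $X$. Once the quadruple is fixed, the pairs $\{m_2,\ol m_2\}$ and $\{m_4,\ol m_4\}$ are determined by Step 2, since the other exceptional curve $\cone{P,v_4}$ over $\lambda_3$ is a $(0,-2)$-curve. In Step 6 the other invariant curves in the fiber that meet $\cone{\ol P,P}$ are $(-1,-2)$-curves for $i=1,2$, and are the curves created by the flops for $i=3$. Thus one could only interchange $m_1$ and $m_3$, or contract the flopped curves over $\lambda_3$ or $\lambda_6$. Now in $\tilde Z$ each section $\cone{v_{j-1},v_j}$ carries exactly one node, lying over $\lambda_j$, so the nodes of successive sections follow the cyclic order of $\mathbf{RP}^1$. The first change produces the order $\lambda_4,\lambda_2,\lambda_3,\lambda_1,\lambda_5,\lambda_6$ instead, and the second puts two nodes on one section.
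\end{rmk}

We can now prove Honda's theorem \cite[Theorem 3.2]{H1}.

\begin{thm}\label{thm-main}
Let $Z$ be the twistor space of a Joyce metric of Type I on $4\mathbf P^2$ with conformal invariant $\{\lambda_1<\dots<\lambda_6\}$, and $\tilde Z$ its blow-up along $C$. Let $\hat Z$ be the 3-fold obtained by Steps 1--6 from the anticanonical model $X$ defined by \eqref{X}. Then the anticanonical map induces an isomorphism $\tilde Z\simeq\hat Z$ over $\Lambda$, which commutes with the real structures and with the $G$-actions.
\end{thm}

\begin{proof}
By Theorem \ref{thm-model}, $\Phi$ induces a bimeromorphic map from $\tilde Z$ to $\hat Z$, which is the identity in the coordinates $(\xi,\lambda)$. By Proposition \ref{prop-fan} and Steps 3 and 6, the two spaces have the same fan at every point of $\Lambda$. So this map is biholomorphic over a neighborhood of every point of $\Lambda$, and is therefore an isomorphism. Every step is invariant under $G$ and under the real structure of $X$, so both pass to $\hat Z$. By Theorem \ref{thm-model} the isomorphism commutes with them on the dense subset $Z^\circ$, and hence everywhere.
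\end{proof}

\end{document}
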